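\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\w}{\omega}
\newcommand{\ws}{\omega^*}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Triv}{\mathsf{Triv}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rest}{{\upharpoonright}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}{Question}
\newtheorem*{problem}{The Problem of Hart and van Mill}

\begin{document}

\title{The space $\ws$ and its mildly non-trivial autohomeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point of $\ws$ is singular for an autohomeomorphism if the map is not induced by an injection on any neighbourhood of that point. Hart and van Mill asked whether there can be non-trivial autohomeomorphisms while each of them has only finitely many singular points.

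We prove that this is consistent with ZFC. In our models, the autohomeomorphism group is generated by the trivial maps together with maps that permute the wings of butterfly points. For each $r\geq 1$ we obtain a model in which exactly $r$ elements must be added to the trivial maps to generate the group, and in which its abelianisation is $\Z\times(\Z/2)^r$.

In particular, the existence of a non-trivial autohomeomorphism does not make the group simple. We do not know whether the existence of a totally non-trivial one does.
\end{abstract}

\maketitle

\section{The problem of mildly non-trivial autohomeomorphisms}

In 1956, W.~Rudin proved that under the Continuum Hypothesis (CH) the Stone-\v{C}ech remainder $\ws$ has $2^\cont$ autohomeomorphisms \cite{Rudin}. Only $\cont$ of them can be \emph{trivial}, that is, induced by a bijection between cofinite subsets of $\w$. Shelah later found a model in which there are no others \cite[Ch.~IV]{Shelah}, and the same conclusion follows from forcing axioms \cite{SS88,V93}. So the group $\Aut$ of all autohomeomorphisms may be far larger than its subgroup $\Triv$ of trivial ones, and it may be equal to it. Much less is known about the possibilities in between.

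Non-triviality can be measured locally. A map $\varphi\in\Aut$ is \emph{trivial on} $a\subseteq\w$ if its restriction to the clopen set $a^*$ is induced by an injection $a\to\w$. Such sets form an ideal $I(\varphi)$. We call an ultrafilter \emph{singular} for $\varphi$ if it contains no member of $I(\varphi)$. For example, the trivial maps are those without singular points, and the \emph{totally non-trivial} maps are those for which every point is singular. The singular set is finite precisely when $I(\varphi)$ is an intersection of finitely many prime ideals.

The following is Question~4 in Hart and van Mill's list \cite{HvM}, which updates their list of 1990 \cite{HvM90}.

\begin{problem}
Is it consistent that $\ws$ has a non-trivial autohomeomorphism, while every autohomeomorphism has only finitely many singular points?
\end{problem}

Two neighbouring questions concern the group itself. Under Question~1, Hart and van Mill ask whether the least number of elements that must be added to $\Triv$ to generate $\Aut$ can be finite and non-zero. Their Question~2 asks whether the existence of a non-trivial, or of a totally non-trivial, autohomeomorphism implies that $\Aut$ is simple. The group is simple under CH and after adding $\aleph_2$ Cohen reals to a model of CH (see \cite{Fuchino}), whereas van Douwen showed that $\Triv$ maps onto $\Z$ \cite{vD}.

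We answer the displayed problem positively. We also show that every positive integer occurs as the number of additional generators, and that $\Aut\neq\Triv$ does not imply that $\Aut$ is simple. No large cardinals are needed. The variant of Question~2 for totally non-trivial maps is not settled here.

The closest earlier results concern a model of Veli\v{c}kovi\'c \cite{V93}, who added a non-trivial autohomeomorphism to a model of the Proper Forcing Axiom by $\sigma$-closed forcing. Shelah and Stepr\=ans showed that in such an extension every autohomeomorphism is somewhere trivial \cite{SS94}, and Stepr\=ans showed that every $I(\varphi)$ is a dense $P$-ideal \cite{Steprans}. Dow and Shelah record, without proof, that these ideals are also ccc over fin \cite[Lemma~1.1]{DS}. None of these properties makes the singular set finite. For recent constructions of non-trivial maps in other models see \cite{BD}.

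Our starting point is the way Pitz cuts and reglues $\ws$ in \cite{Pitz}. A point $p$ is a \emph{strong butterfly point} if $\ws\setminus\{p\}$ splits into non-compact clopen sets, its \emph{wings}. Under CH every point is of this kind \cite{FG}, and every wing together with $p$ is again a copy of $\ws$ \cite{PS}. Pitz combines this with the reverse operation: gluing a $P$-point to another point gives back $\ws$. We add a decomposition of this type generically, so that $\ws$ has finitely many wings which are copies of $\ws$ attached at one and the same $P$-point. Permuting them gives autohomeomorphisms with a single singular point. Our forcing, unlike Veli\v{c}kovi\'c's, selects only a bounded number of points from each of its finite blocks. Ramsey's theorem therefore applies, and it shows that permutations of wings account for all non-trivial behaviour.

Section~\ref{sec:facts} lists the results we quote, and Section~\ref{sec:butterfly} constructs the butterfly points. In Section~\ref{sec:U} we prepare the ground model, adapting the method of freezing gaps from \cite{SS88,SS94}. Section~\ref{sec:lift} shows that every autohomeomorphism becomes trivial in one fixed larger model, and Section~\ref{sec:sing} uses this to classify singular points. These results are put together in Section~\ref{sec:main}, which contains the main theorem. Some open questions follow in Section~\ref{sec:quest}.

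\section{What we use about trivial maps and colourings}\label{sec:facts}

We write $\subseteq^*$ and $=^*$ for inclusion and equality up to a finite set, also for functions, and ``almost all'' means all but finitely many. The notions above apply to $\Omega^*$ for any countably infinite set $\Omega$. An injection $e$ defined on $a$ induces an embedding $e^*$ of $a^*$. For an autohomeomorphism $\varphi$, we write $\varphi[a]$ for any set whose remainder is the image of $a^*$. An \emph{almost permutation} is a function $\w\to\w$ that restricts to a bijection between cofinite sets. The following facts are standard.

\begin{enumerate}
\item Two injections inducing the same map on $a^*$ agree at almost all points of $a$. By compactness, $\varphi$ is trivial on $a$ whenever $a^*$ contains no singular point.
\item If a function maps an ultrafilter $p$ to itself, then it is the identity on a member of $p$. If it maps $p$ to an isomorphic ultrafilter, then it is injective on a member of $p$ \cite[\S9]{CN}.
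\item The \emph{index} of a bijection $a\to b$ between cofinite sets is $|\w\setminus b|-|\w\setminus a|$. It defines a homomorphism from $\Triv$ onto $\Z$ \cite{vD}. The kernel is a quotient of the perfect group $\operatorname{Sym}(\w)$, so it is the commutator subgroup of $\Triv$.
\end{enumerate}

\begin{thm}[Veli\v{c}kovi\'c \cite{V86}]\label{thm:vel}
If $\psi\colon\pow(a)\to\pow(\w)$ is continuous and $\varphi[x]=^*\psi(x)$ for all $x\subseteq a$, then the autohomeomorphism $\varphi$ is trivial on $a$.
\end{thm}

We identify $i$ with $\{0,\dots,i-1\}$. For $u\in[\w]^i$ and $t\subseteq i$, let $u(t)$ consist of those elements of $u$ whose positions in the increasing enumeration belong to $t$. Besides the finite Ramsey theorem we need its canonical version, due to Erd\H{o}s and Rado \cite{ER}.

\begin{enumerate}\setcounter{enumi}{3}
\item Given $i$ and $l$, let $A\subseteq\w$ be a sufficiently large finite set. For every function $f$ on $[A]^i$ there are $B\in[A]^l$ and $t\subseteq i$ such that, for $u,u'\in[B]^i$, we have $f(u)=f(u')$ if and only if $u(t)=u'(t)$.
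\end{enumerate}

A graph on a space $X$ is \emph{open} if its edge relation is open in $X^2$.

\begin{thm}[Todor\v{c}evi\'c {\cite[4.4]{Tod}}]\label{thm:tod}
\textnormal{[CH].} If an open graph on a separable metrizable space is not countably chromatic, then a ccc forcing of size $\aleph_1$ adds an uncountable complete subgraph.
\end{thm}

\section{Generic butterfly points of $\ws$}\label{sec:butterfly}

Fix an integer $k\geq2$ and a partition of $\w$ into intervals $I_n$ with $|I_n|=n+k$. The \emph{blocks} of a set $P\subseteq\w$ are the sets $P_n=P\cap I_n$. We call $P$ a \emph{condition} if all its blocks have at least $k$ elements and their sizes are unbounded. A block is \emph{free} if it has more than $k$ elements, and $\Fr(P)$ is the set of indices of the free blocks. Let $\Sf$ be the set of conditions ordered by $\subseteq$, and let $\PP$ be the same set ordered by $\subseteq^*$. Without the demand that every block retain $k$ points, $\PP$ would be the familiar forcing for a weakly Ramsey ultrafilter \cite{Laflamme}.

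We often extend a condition by naming subsets, of unbounded sizes, of some of its blocks. The remaining blocks are then cut down to $k$ points. By density, we may always assume that finitely many prescribed blocks are not free, and that all free blocks exceed a prescribed size.

Let $H$ be $\Sf$-generic over a model $V$. Every block of $z=\bigcap H$ has exactly $k$ elements. Put
\[
G=\{P\in\PP: Q\subseteq^*P\text{ for some }Q\in H\}.
\]
The model we are interested in is $V[G]$. The larger model $V[H]$ is a tool for studying it.

\begin{lem}
The forcing $\PP$ is $\sigma$-closed, and $G$ is $\PP$-generic over $V$. In particular, $V$ and $V[G]$ have the same reals.
\end{lem}

\begin{proof}
Given $P^0\supseteq^*P^1\supseteq^*\cdots$, choose $0=n_0<n_1<\cdots$ such that $P^l_n\subseteq P^i_n$ for $i\leq l$ and $n\geq n_l$, and such that $|P^l_n|>l$ for some $n\in[n_l,n_{l+1})$. Using the blocks of $P^l$ on $[n_l,n_{l+1})$ gives a lower bound. A dense open subset of $\PP$ is closed under changing finitely many blocks, so it is dense in $\Sf$.
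\end{proof}

For $j\geq0$ and a condition $P$, let
\[
\Omega_j=\{(n,s): s\in[I_n]^j\},\qquad
P^{[j]}=\{(n,s): n\in\Fr(P),\ s\in[P_n]^j\}.
\]
Let $p_j\in V[G]$ be the filter on $\Omega_j$ generated by the sets $P^{[j]}$ with $P\in G$. It contains the cofinite sets, and the sets $P^{[j]}$ with $P\in H$ form a base for it.

Let $\Gamma_j$ be the group of all permutations of the finite set $[k]^j$. For $\gamma\in\Gamma_j$, define a permutation $\hat\gamma\in V[H]$ of $\Omega_j$ by
\[
\hat\gamma(n,z_n(t))=(n,z_n(\gamma t))\qquad(t\in[k]^j),
\]
all other points being fixed.

\begin{thm}\label{thm:butterfly}
The following hold in $V[G]$.
\begin{enumerate}[(a)]
\item Each $p_j$ is a $P$-point of $\Omega_j^*$, and no two of them are isomorphic.
\item For $0<j<k$, the group $\Gamma_j$ acts on $\Omega_j^*$ by autohomeomorphisms $h_\gamma$ that fix $p_j$ and satisfy $h_\gamma[a]=^*\hat\gamma[a]$ for all $a\subseteq\Omega_j$ in $V$.
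\item If $\gamma\neq1$, then $p_j$ is the unique singular point of $h_\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Given a colouring of $\Omega_j$ with two colours, Ramsey's theorem shows that the conditions $P$ for which $P^{[j]}$ is monochromatic are dense. So $p_j$ is an ultrafilter, and it is a $P$-point because $\PP$ is $\sigma$-closed. For $t\subseteq i$, the map
\[
\pi_t\colon\Omega_i\to\Omega_{|t|},\qquad(n,u)\mapsto(n,u(t))
\]
sends $p_i$ to $p_{|t|}$. If $|t|<i$, it is injective on no $P^{[i]}$. Now apply fact (2).

(b) For a condition $P$, let $\gamma_P$ be the permutation of $\Omega_j\setminus P^{[j]}$ that sends $(n,P_n(t))$ to $(n,P_n(\gamma t))$ for $n\notin\Fr(P)$ and fixes everything else. For $P\in G$ we have $\gamma_P\subseteq^*\hat\gamma$. Hence the maps $\gamma_P^*$ with $P\in G$ combine to an autohomeomorphism of $\Omega_j^*\setminus\{p_j\}$. Let $h_\gamma$ be its extension to the one-point compactification $\Omega_j^*$. The formula for $h_\gamma[a]$ is clear if $a\notin p_j$, and follows by taking complements otherwise.

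(c) By construction no other point is singular. Let $R\in H$, let $e\in V$ be an injection on $R^{[j]}$, and fix $t$ with $\gamma t\neq t$. Given a condition $R'\subseteq R$, choose an infinite $N\subseteq\Fr(R')$ such that the blocks of $R'$ outside $N$ still have unbounded sizes. For $n\in N$, pick $v\in[R'_n]^k$ and put $s_n=v(t)$. If $e$ fixes $(n,s_n)$, let $Q_n=v$. Otherwise let $Q_n$ be a $k$-subset of $R'_n$ that does not contain $s_n$. Keep the other blocks of $R'$.

Then $\gamma_Q$ differs from $e$ at every $(n,s_n)$ with $n\in N$. By density some such $Q$ lies in $H$. So by fact (1), $e$ does not induce $h_\gamma$ on $R^{[j]}$.
\end{proof}

To see the butterfly, identify $\Omega_0$ with $\w$ and consider, for $t\in[k]^j$, the set
\[
W_t=\bigcup_{P\in G}\{(n,P_n(t)):n\notin\Fr(P)\}^*.
\]
These sets are pairwise disjoint and clopen in $\Omega_j^*\setminus\{p_j\}$. Projection to the first coordinate maps each of them homeomorphically onto $\ws\setminus\{p_0\}$. Thus $\binom kj$ copies of $\ws$ are attached to $p_j$ at the $P$-point $p_0$, and $h_\gamma$ carries the wing $W_t$ to $W_{\gamma t}$.

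\section{A uniformisation principle}\label{sec:U}

In this section we isolate the property of $V$ that excludes unwanted autohomeomorphisms, and prove it consistent. It involves a slight enlargement of $\Sf$.

Let $K=\langle K_n:n<\w\rangle$ be a sequence of pairwise disjoint finite subsets of $\w$, and write $K[N]=\bigcup_{n\in N}K_n$. The forcing $\Sf_K$ consists of all pairs $c=(P,x)$ with $P\in\Sf$ and $x\subseteq K[\w\setminus\Fr(P)]$. Put
\[
c_n=\begin{cases}[P_n]^k\times\pow(K_n)&\text{if }n\in\Fr(P),\\
\{(P_n,x\cap K_n)\}&\text{otherwise,}\end{cases}
\qquad [c]=\prod_n c_n.
\]
We write $b\leq c$ if $b_n\subseteq c_n$ for all $n$, and $b\leq^*c$ if this holds for almost all $n$. When all $K_n$ are empty, we recover $\Sf$.

Points of $[c]$ are regarded as pairs of subsets of $\w$. A generic filter determines a \emph{generic point} $w$, and consists of those $c$ with $w\in[c]$. As in Section~\ref{sec:butterfly}, the first coordinates of its members generate a $\PP$-generic filter $G_w$.

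\begin{lem}\label{lem:fusion}
\begin{enumerate}[(a)]
\item The forcing $\Sf_K$ is proper and $\w^\w$-bounding. For every name $\dot f$ for an element of $\w^\w$, densely many $c$ force $\dot f=F(\dot w)$ for some continuous $F\colon[c]\to\w^\w$.
\item Every countable subset of the generic filter has a $\leq^*$-lower bound in that filter.
\item If $w'$ differs from a generic point $w$ in finitely many coordinates, then $w'$ is generic, $V[w']=V[w]$ and $G_{w'}=G_w$.
\item If $B$ is Borel and $c$ forces $\dot w\in B$, then $B\cap[c]$ is comeagre in $[c]$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\sigma\in\prod_{n<i}c_n$, let $c^\sigma$ be the extension of $c$ whose first $i$ coordinates are the singletons given by $\sigma$. Given $c$ and dense open sets $\mathcal D_l$, there are $b\leq c$ and $i_0<i_1<\cdots$ such that
\[
b^\sigma\in\mathcal D_l\quad\text{for all }\sigma\in\prod_{n<i_l}b_n.
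\]
Indeed, at stage $l$ choose $i_l$ beyond a block of the current condition that has more than $l$ elements. Then deal with the finitely many $\sigma$ in turn, shrinking only coordinates $n\geq i_l$. This fusion gives (a) exactly as for Silver forcing.

For (b), let $\dot c_l$ be names for members of the generic filter. Let $\mathcal D_l$ consist of the conditions that decide $\dot c_l$ and extend its value. The resulting $b$ forces $b\leq^*\dot c_l$ for all $l$.

For (c), note that replacing one initial string of singletons by another of the same length is an isomorphism between the corresponding parts of $\Sf_K$.

If (d) fails, then some $B\cap[c^\sigma]$ is covered by closed nowhere dense subsets $M_l$ of $[c^\sigma]$. Build $b\leq c^\sigma$ in stages. At stage $l$, keep one further coordinate of $c$ whose block has more than $l$ elements. Then fix finitely many subsequent coordinates so as to avoid $M_l$, whatever the values at the coordinates kept so far. We obtain $[b]\cap B=\emptyset$. This $\Pi^1_1$ statement is absolute, so $b$ forces $\dot w\notin B$, a contradiction.
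\end{proof}

A \emph{system} assigns to each $c\in\Sf_K$ a set $\E_c$ of partial functions from $\w$ to $\w$, in such a way that $\E_c\subseteq\E_b$ whenever $b\leq c$. It is \emph{separated} if for every $c$ and every $a\subseteq\w$ there is $y\subseteq\w$ with
\[
e^{-1}[a]=^*y\cap\dom e\quad\text{for all }e\in\E_c.
\]
It is \emph{covered} if $\Sf_K$ forces that there are countably many functions $\w\to\w$ such that every member of $\bigcup\{\E_c:\dot w\in[c]\}$ is contained in one of them. Our principle is the following.
\begin{enumerate}
\item[(U)] For every $K$, every separated system on $\Sf_K$ is covered.
\end{enumerate}

\begin{thm}\label{thm:U}
If ZFC is consistent, then so is ZFC $+$ \textnormal{(U)}.
\end{thm}

The proof iterates the next lemma. Its pattern (add a generic object, freeze a gap, add a lower bound) is that of \cite{SS94}; see also \cite{DS}.

\begin{lem}\label{lem:freeze}
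\textnormal{[CH].} Suppose that a system is not covered. Then a finite iteration of proper forcings of size at most $\aleph_1$ adds a set $a\subseteq\w$, a condition $b$ of the new $\Sf_K$, and pairs $(c_\xi,e_\xi)$ for $\xi<\w_1$ such that
\begin{enumerate}[(i)]
\item $e_\xi\in\E_{c_\xi}$ and $b\leq c_\xi$, and
\item for $\xi\neq\eta$ there is $m\in\dom e_\xi\cap\dom e_\eta$ such that $a$ contains exactly one of $e_\xi(m)$ and $e_\eta(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Force first with $\Sf_K$ below a suitable condition. We obtain a generic filter $H'$, with generic point $w$, such that no countable family of functions contains extensions of all members of $\E=\bigcup_{c\in H'}\E_c$.

Next add a Cohen real $a\subseteq\w$, and join two members of $\E$ if they are related as in (ii). Partial functions form a countable product of countable discrete spaces, and the graph is open in this topology. We claim that some Cohen condition forces that it is not countably chromatic.

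Otherwise, let $\dot\chi$ name a proper colouring with colours in $\w$. For $e\in\E$, choose a binary string $\sigma$, of length $l$ say, that decides $\dot\chi(e)$. For each $i<l$, choose a string $\sigma_i$ that decides $\dot\chi(e)$ and forces $\dot a\cap l=\{i\}$. Attach to $e$ the list of these strings and of the colours they decide. There are only countably many lists. Suppose that $e$ and $e'$ have the same list and $e(m)\neq e'(m)$. If both values are below $l$, then $\sigma_{e(m)}$ forces $e$ and $e'$ to be adjacent. If not, an extension of $\sigma$ does so. In either case they are also forced to have the same colour, which is impossible. So the functions with a given list have a common extension, contrary to the choice of $H'$. This proves the claim.

We add $a$ below such a condition. Since CH still holds, Theorem~\ref{thm:tod} lets us add functions $e_\xi\in\E_{c_\xi}$, with $c_\xi\in H'$, that satisfy (ii).

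Finally, force with the pairs $(i,c)\in\w\times H'$, where $(i',c')$ extends $(i,c)$ if $i'\geq i$, $c'\leq c$ and $c'_n=c_n$ for $n<i$. This forcing is $\sigma$-centred. The initial segments fixed by its generic filter form a condition $b$ with $w\in[b]$ and $b\leq^*c$ for all $c\in H'$. There is one $i$ such that, for uncountably many $\xi$, we have $b_n\subseteq(c_\xi)_n$ for all $n\geq i$. Keep only these $\xi$ and replace $b$ by $b^{w\rest i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
A system, together with its sequence $K$, is coded by a set $A\subseteq H(\w_1)$. By Lemma~\ref{lem:fusion}(a), it is covered if and only if densely many $c$ have the following property: there are continuous maps $F_l\colon[c]\to\w^\w$ such that, whenever $b\leq c$ and $e\in\E_b$, there are $b'\leq b$ and $l$ with $e\subseteq F_l(w)$ for all $w\in[b']$. Hence being covered is a first-order property of $(H(\w_1),\in,A)$.

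Start with GCH and $\diamondsuit$ on the ordinals of cofinality $\w_1$ below $\w_2$. Perform a countable support iteration, of length $\w_2$, of proper forcings of size at most $\aleph_1$. Such an iteration is proper and $\aleph_2$-cc, and its intermediate models $V_\delta$ satisfy CH \cite[Ch.~III]{Shelah}. We use the diamond sequence to guess names in the usual way, as in the consistency proof of the Open Colouring Axiom. This ensures that for every $A\subseteq H(\w_1)$ in the final model $V$ there is a stage $\delta$ at which the guess is $A\cap V_\delta$ and
\[
(H(\w_1)^{V_\delta},\in,A\cap V_\delta)\prec(H(\w_1)^V,\in,A).
\]
Whenever the guess codes a system that is not covered, the next steps are those of Lemma~\ref{lem:freeze}.

Suppose that in $V$ some system is separated but not covered. By elementarity it was treated at some stage, so there are $a$, $b$ and functions $e_\xi\in\E_b$, for $\xi<\w_1$, that satisfy (ii). Take $y$ with $e_\xi^{-1}[a]=^*y\cap\dom e_\xi$ for all $\xi$. There are $i$ and $\xi\neq\eta$ such that both equalities are exact from $i$ on, and $e_\xi\rest i=e_\eta\rest i$. This contradicts (ii).
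\end{proof}

\section{Lifting autohomeomorphisms of $\ws$}\label{sec:lift}

From now on $V$ satisfies (U), and $\Aut$ and $\Triv$ are computed in $V[G]$. We show that $V[H]$ contains an almost permutation inducing any given member of $\Aut$.

\begin{thm}\label{thm:lift}
To every $\varphi\in\Aut$ one can assign an almost permutation $e_\varphi\in V[H]$ with the following properties.
\begin{enumerate}[(a)]
\item We have $e_{\varphi\psi}=^*e_\varphi e_\psi$. If $\varphi$ is induced by an almost permutation $e\in V$, then $e_\varphi=^*e$.
\item We have $\varphi[a]=^*e_\varphi[a]$ for all $a\subseteq\w$ in $V$.
\item There are $P\in H$ and, in $V$, a partition of $\w$ into finite sets $J_n$ and a family of functions $E^v_n\colon J_n\to\w$, for $v\in[P_n]^k$, such that
\[
e_\varphi\rest J_n=E_n^{z_n}\quad\text{for all }n.
\]
Some $J_n$ may be empty, but not those with $n\in\Fr(P)$.
\end{enumerate}
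\end{thm}

Two lemmas prepare the proof. The first is a form of the classical stabiliser argument, compare \cite{V86}.

\begin{lem}\label{lem:stab}
Let $Y=\prod_nY_n$ be a product of non-empty finite sets, and let $F\colon Y\to\w^\w$ be continuous. Suppose that, for comeagre many $w$, we have $F(w')=^*F(w)$ whenever $w'=^*w$. Let $N_0,N_1,\dots$ be infinite subsets of $\w$.

Then there are $\bar w\in Y$, integers $n_0<n_1<\cdots$ with $n_l\in N_l$, and integers $0=m_0<m_1<\cdots$ with the following property. For points $w$ that agree with $\bar w$ outside $\{n_0,n_1,\dots\}$, the restriction of $F(w)$ to $[m_l,m_{l+1})$ depends only on $w_{n_l}$.
\end{lem}

\begin{proof}
Choose $n_0\in N_0$ and the coordinates of $\bar w$ up to $n_0$ arbitrarily. Suppose that $n_l$, $m_l$ and the coordinates of $\bar w$ up to $n_l$ are chosen. Let $C_m$ be the set of tails $\rho\in\prod_{n>n_l}Y_n$ such that all the functions $F(\sigma^\frown\rho)$, for $\sigma\in\prod_{n\leq n_l}Y_n$, agree from $m$ on. These sets are closed and increasing, and their union is comeagre. So for some $m_{l+1}>m_l$, the set $C_{m_{l+1}}$ contains all tails that begin with a certain finite string. Continue $\bar w$ by this string.

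Now choose $n_{l+1}\in N_{l+1}$ beyond the string, and so large that $F(w)\rest m_{l+1}$ depends only on $w\rest n_{l+1}$. Continue $\bar w$ arbitrarily up to $n_{l+1}$. In the end, the values on $[m_l,m_{l+1})$ depend neither on the coordinates $n_i$ with $i<l$ nor on those with $i>l$.
\end{proof}

\begin{lem}\label{lem:nonmeagre}
Let $\varphi\in\Aut$, and let $K\in V$ be a sequence of pairwise disjoint non-empty finite subsets of $\w$. Then $K[N]\in I(\varphi)$ for some infinite $N$.
\end{lem}

\begin{proof}
Work in $V$ with a $\PP$-name $\dot\varphi$ that is forced to be an autohomeomorphism. We find an extension of an arbitrary $P^0$ that forces the conclusion.

For $c=(P,x)\in\Sf_K$, let $\E_c$ consist of the partial functions $e$ from $\w$ to $2$ such that, for some $N$ almost disjoint from $\Fr(P)$,
\[
P\Vdash_\PP\ \dom e=^*\dot\varphi[K[N]]\ \text{ and }\ e^{-1}(1)=^*\dot\varphi[x\cap K[N]].
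\]
This is a system. If some extension of $P$ forces $\dot\varphi[x]=^*y$, then the characteristic function of $y$ almost extends every member of $\E_c$. So the system is separated, and by (U) it is covered.

Consider a generic point $w$ and covering functions $f_l\in V[w]$. One of them almost extends all members of $\bigcup\{\E_c:w\in[c]\}$. For otherwise, choose $c_l$ in the generic filter and $e_l\in\E_{c_l}$ with $e_l\not\subseteq^*f_l$. By Lemma~\ref{lem:fusion}(b), the filter contains some $(P,x)$ that is $\leq^*$-below all $c_l$. It also contains an extension $b$ of $(P,x)$ whose first coordinate decides the images of $x$ and $K[\w\setminus\Fr(P)]$. This gives an $e\in\E_b$ that almost extends every $e_l$. But $e$ is contained in some $f_l$, a contradiction.

By Lemma~\ref{lem:fusion}(a), there are $c^1=(P^1,x^1)\leq(P^0,\emptyset)$ and a continuous $F\colon[c^1]\to\pow(\w)$ such that $c^1$ forces the characteristic function of $F(\dot w)$ to be such a common almost-extension. Choose an infinite $N\subseteq\Fr(P^1)$, a condition $P^2\subseteq P^1$ with $\Fr(P^2)\cap N=\emptyset$, and a set $d$ such that $P^2$ forces $\dot\varphi[K[N]]=^*d$. Let $Y$ consist of the points of $[c^1]$ whose first component is contained in $P^2$. This is a product of finite sets. If $w\in Y$ is generic and $x$ is its second component, then $P^2\in G_w$, the set $x\cap K[N]$ lies in $V$, and
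\begin{equation}\label{eq:star}
F(w)\cap d=^*\dot\varphi^{G_w}[x\cap K[N]].\tag{$\star$}
\end{equation}

By Lemma~\ref{lem:fusion}(c), every generic point of $Y$ therefore belongs to the Borel set
\[
B=\{w\in Y:F(w')\cap d=^*F(w)\cap d\text{ for all }w'\in Y\text{ with }w'=^*w\}.
\]
Fixing the coordinates outside $\Fr(P^2)$ in any way turns $Y$ into a set of the form $[c]$. So $B$ is comeagre in $Y$, by Lemma~\ref{lem:fusion}(d) and the Kuratowski--Ulam theorem.

Apply Lemma~\ref{lem:stab} to $w\mapsto F(w)\cap d$, with $N_{2l}=N$ and $N_{2l+1}=\{n:|P^2_n|>k+l\}$. Put $N'=\{n_{2l}:l<\w\}$. Let $P^3\subseteq P^2$ have the blocks of $P^2$ at the indices $n_{2l+1}$, and the blocks given by $\bar w$ elsewhere. For $a\subseteq K[N']$, let $c(a)\in\Sf_K$ have first coordinate $P^3$ and a second coordinate that agrees with $a$ on $K[N']$ and with $\bar w$ at all other non-free indices. For $w\in[c(\emptyset)]$, let $w^a$ be the corresponding point of $[c(a)]$. By the choice of $\bar w$, the set
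\[
\psi(a)=(F(w)\mathbin{\triangle}F(w^a))\cap d
\]
does not depend on $w$, and it depends continuously on $a$.

If $w$ is generic and $a\in V$, then $w^a$ is generic and $G_{w^a}=G_w$. So \eqref{eq:star} gives $\dot\varphi^{G_w}[a]=^*\psi(a)$. Since $w$ can be chosen so that $G_w$ contains any given extension of $P^3$, the condition $P^3$ forces $\dot\varphi[a]=^*\psi(a)$ for all $a\subseteq K[N']$. By Theorem~\ref{thm:vel}, it forces $K[N']\in I(\dot\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We first note a consequence of the last lemma.
\begin{enumerate}
\item[$(\dagger)$] For every sequence $\langle d_l:l<\w\rangle\in V[H]$ of infinite subsets of $\w$, some $a\in I(\varphi)$ meets every $d_l$ in an infinite set.
\end{enumerate}
Indeed, as $\Sf$ is $\w^\w$-bounding, $V$ contains a partition of $\w$ into finite intervals $K_n$ such that $K_n$ meets each of $d_0,\dots,d_n$. Apply Lemma~\ref{lem:nonmeagre} to it.

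Fix a $\PP$-name $\dot\varphi$ for $\varphi$ that is forced to be an autohomeomorphism. For $P\in\Sf$, let $\E_P$ be the set of partial injections that $P$ forces, in $\PP$, to induce $\dot\varphi$ on their domains. This system is separated: given $a$, take any $y$ that some extension of $P$ forces to be $\dot\varphi^{-1}[a]$.

For $a\in I(\varphi)$, let $e_a$ induce $\varphi$ on $a$. By (U) there are functions $f_l\in V[H]$ such that each $e_a$ is contained in one of them. Suppose that for each $l$ there is $a_l\in I(\varphi)$ such that $f_l$ and $e_{a_l}$ disagree on an infinite set $d_l\subseteq a_l$. Take $a$ as in $(\dagger)$. By fact (1), $e_a$ disagrees with every $f_l$, which is absurd. So some $f_l$ almost extends all $e_a$, and we call it $e_\varphi$. By $(\dagger)$, this property determines $e_\varphi$ in $V[H]$ up to finitely many values.

(a) The second statement is clear. Suppose that $e_{\varphi\psi}$ and $e_\varphi e_\psi$ differ on an infinite set $d$. By $(\dagger)$, choose $a\in I(\psi)$ that meets $d$ in an infinite set, and let $e$ induce $\psi$ on $a$. Then choose $a'\in I(\varphi)$ that meets $e[a\cap d]$ in an infinite set, and let $e'$ induce $\varphi$ on $a'$. Both $e_{\varphi\psi}$ and $e_\varphi e_\psi$ almost extend $e'e$, whose domain meets $d$ in an infinite set. This contradiction proves (a). Applying (a) to $\varphi$ and $\varphi^{-1}$ in both orders shows that $e_\varphi$ is an almost permutation.

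(b) The equivalence of $m\in a$ and $e_\varphi(m)\in\varphi[a]$ holds almost everywhere on each member of $I(\varphi)$. By $(\dagger)$ it holds for almost all $m$.

(c) The argument so far applies to every generic filter, so it provides an $\Sf$-name $\dot e$ for $e_\varphi$. By uniqueness and Lemma~\ref{lem:fusion}(c), a finite change of the generic point changes only finitely many values of $\dot e$. Below any condition we find $R$ and a continuous $F$ such that $R$ forces $\dot e=F(\dot z)$. By Lemma~\ref{lem:fusion}(d), we may apply Lemma~\ref{lem:stab} to $F$, with $N_l=\{n:|R_n|>k+l\}$. Keep the blocks $R_{n_l}$ and replace the others according to $\bar w$. The resulting condition $P$ forces (c), with $J_{n_l}=[m_l,m_{l+1})$ and all other $J_n$ empty. By density, $H$ contains such a $P$.
\end{proof}

\section{Singular points of autohomeomorphisms of $\ws$}\label{sec:sing}

We can now show that, up to trivial changes of coordinates, the maps $h_\gamma$ display the only possible singularities.

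\begin{thm}\label{thm:sing}
Every $\varphi\in\Aut$ has only finitely many singular points. For each singular point $q$ there are $0<j<k$, a permutation $\gamma\in\Gamma_j\setminus\{1\}$, and injections $\alpha,\beta$ from a member of $p_j$ into $\w$, such that $\alpha^*(p_j)=q$ and
\[
\varphi\circ\alpha^*=\beta^*\circ h_\gamma
\]
on a neighbourhood of $p_j$.
\end{thm}

Fix $\varphi$, write $e=e_\varphi$, and take $P$, $J_n$ and $E^v_n$ from Theorem~\ref{thm:lift}(c). Let $\dot e$ be the natural $\Sf$-name for $\bigcup_nE_n^{z_n}$. After shrinking $P$ within $H$, we may assume that $P$ forces two things: the sets $\dot e[a]$ and $\dot e^{-1}[a]$ belong to $V$ for all $a\in V$, and $\dot e$ is injective on $J=\bigcup_{n\in\Fr(P)}J_n$. In particular, all $E_n^v$ with $n\in\Fr(P)$ are injective.

Comparing two generic points that differ only in the $n$th block, we obtain the following for conditions $Q\subseteq P$.

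\begin{enumerate}\setcounter{enumi}{4}
\item If $Q$ decides $\dot e^{-1}[a]$, then $(E_n^v)^{-1}[a]$ is the same for all $v\in[Q_n]^k$.
\item If $a\subseteq J$ and $Q$ decides $\dot e[a]$, then $E_n^v[a\cap J_n]$ is the same for all $v\in[Q_n]^k$.
\end{enumerate}

For $v,v'\in[P_n]^k$, put
\[
D_n(v,v')=\{m\in J_n:E_n^v(m)\neq E_n^{v'}(m)\}.
\]
The main point is that changing one block of $z$ changes only boundedly many values of $e$.

\begin{lem}\label{lem:bounded}
There are $Q\subseteq P$ in $H$ and $L<\w$ such that $|D_n(v,v')|\leq L$ for all $n$ and all $v,v'\in[Q_n]^k$.
\end{lem}

\begin{proof}
We show that such conditions are dense below $P$. Suppose that none of them extends $R\subseteq P$. Call a set $A\subseteq R_n$ \emph{$L$-small} if $|D_n(v,v')|\leq L$ for all $v,v'\in[A]^k$. For each $L$, the sizes of the $L$-small sets are bounded independently of $n$, since otherwise they would provide the free blocks of a suitable $Q$. A set with at least $2k$ elements is $L$-small if all its $2k$-subsets are. So by Ramsey's theorem, for each $L$ the blocks of $R$ contain arbitrarily large sets that have no $L$-small $2k$-subset.

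For $l\geq2k$, put $L_l=4\sum_{i\leq l}\binom i{2k}$. Choose increasing indices $n_l$ and sets $A_l\in[R_{n_l}]^l$ such that $A_l$ has no $L_l$-small $2k$-subset. Run through the $2k$-subsets of $A_{2k},A_{2k+1},\dots$ in this order. For each such $u\subseteq A_l$, choose $v,v'\in[u]^k$ with $|D_{n_l}(v,v')|>L_l$. Then choose $m\in D_{n_l}(v,v')$ such that neither of the two values
\[
E^v_{n_l}(m),\qquad E^{v'}_{n_l}(m)
\]
has occurred earlier in the construction. This is possible: at most $L_l/2$ values have occurred, and by injectivity each of them excludes at most two points $m$.

Let $a$ consist of the first value from each pair, and let $R'\subseteq R$ be a condition whose free blocks are the sets $A_l$. Every extension of $R'$ contains one of the sets $u$, and for the corresponding $v,v'$ we have $(E^v_{n_l})^{-1}[a]\neq(E^{v'}_{n_l})^{-1}[a]$. By (5), no extension of $R'$ decides $\dot e^{-1}[a]$. This contradicts the choice of $P$.
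\end{proof}

\begin{lem}\label{lem:finite}
The map $\varphi$ has finitely many singular points. Each has the form $\alpha^*(p_j)$, where $j\leq2k$ and $\alpha$ is an injection on a member of $p_j$ with $\alpha(n,s)\in J_n$.
\end{lem}

\begin{proof}
Let $Q$ and $L$ be as in Lemma~\ref{lem:bounded}, and put $M=L\binom{2k}{k}^2$. In $V$, choose functions $f_1,\dots,f_M$ on $Q^{[2k]}$ such that
\[
\bigcup_{v,v'\in[u]^k}D_n(v,v')\subseteq\{f_1(n,u),\dots,f_M(n,u)\}\subseteq J_n.
\]
Suppose that $q\in\ws$ differs from all the ultrafilters $f_i(p_{2k})$. Then there are $a\in q$ and $R\subseteq Q$ in $H$ such that $a$ misses every $f_i[R^{[2k]}]$. We may assume that the free blocks of $R$ have at least $2k$ elements. For $m\in a\cap J_n$, the value $E^v_n(m)$ is then the same for all $v\in[R_n]^k$. Hence $e\rest a\in V$, and $q$ is not singular by Theorem~\ref{thm:lift}(b).

It remains to describe $f_i(p_{2k})$. By fact (4) and density, there are $R\subseteq Q$ in $H$ and $t\subseteq2k$ such that, on $R^{[2k]}$, we have $f_i(n,u)=f_i(n,u')$ exactly when $u(t)=u'(t)$. The sets $J_n$ are disjoint. So $f_i=\alpha\circ\pi_t$ on $R^{[2k]}$, where $\alpha$ is an injection on $\pi_t[R^{[2k]}]\in p_{|t|}$.
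\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Let $q=\alpha^*(p_j)$ be a singular point as in Lemma~\ref{lem:finite}. Take $Q\in H$ and $L$ as in Lemma~\ref{lem:bounded}, with $\alpha$ defined on $Q^{[j]}$.

Consider triples $(s,v,v')$ with $s\in[Q_n]^j$ and $v,v'\in[Q_n]^k$, where $n\in\Fr(Q)$. The \emph{pattern} of a triple records the positions of $s$, $v$ and $v'$ within their union. There are finitely many patterns, and all $p_i$ are ultrafilters. So after shrinking $Q$ within $H$, the truth of
\[
\alpha(n,s)\in D_n(v,v')
\]
depends only on the pattern. We may also assume that the free blocks of $Q$ have at least $2j+k$ elements.

Put $d=\alpha[Q^{[j]}]$, and choose $R\subseteq Q$ in $H$ that decides $\dot e[d]$. By (6), the set $B_n=E^v_n[d\cap J_n]$ does not depend on $v\in[R_n]^k$. These sets are pairwise disjoint, since $e$ is injective on $J$. If $j=0$, then each $d\cap J_n$ has at most one point, so $e\rest d\in V$ and $q$ is not singular. Hence $j\geq1$.

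If $s\not\subseteq v\cup v'$, then $\alpha(n,s)\notin D_n(v,v')$. Indeed, in a large free block we can realise the same pattern so that a point of $s\setminus(v\cup v')$ can take more than $L$ positions, while the other points and the pattern stay fixed. As $\alpha$ is injective, the contrary assumption would produce a set $D_n(v,v')$ with more than $L$ elements.

For $(n,s)\in Q^{[j]}$ we may therefore define
\[
\beta(n,s)=E^v_n(\alpha(n,s))\quad\text{for any }v\in[Q_n]^k\text{ with }s\not\subseteq v.
\]
To see that two choices of $v$ give the same value, compare both with a $k$-set disjoint from $s$. The function $\beta$ lies in $V$. It is injective for each fixed $n$, because one $v$ can be chosen disjoint from any two given sets $s$.

Let $n\in\Fr(R)$. For every $s\in[Q_n]^j$, some $v\in[R_n]^k$ does not contain $s$, so $\beta(n,s)\in B_n$. By counting, $s\mapsto\beta(n,s)$ is a bijection from $[Q_n]^j$ onto $B_n$. In particular, $\beta$ is injective on $R^{[j]}$. For $v\in[R_n]^k$, the map $s\mapsto E^v_n(\alpha(n,s))$ is a second such bijection, and the two agree outside $[v]^j$. Hence there is $\gamma_{n,v}\in\Gamma_j$ with
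\[
E^v_n(\alpha(n,v(t)))=\beta(n,v(\gamma_{n,v}t))\quad\text{for all }t\in[k]^j.
\]

Since $p_k$ is an ultrafilter, we can shrink $R$ within $H$ so that $\gamma_{n,v}$ has a constant value $\gamma$ on $R^{[k]}$. Taking $v=z_n$ gives
\[
e\circ\alpha=\beta\circ\hat\gamma\quad\text{on }R^{[j]}.
\]
If $\gamma=1$, then $e\rest\alpha[R^{[j]}]\in V$ and $q$ is not singular. So $\gamma\neq1$, and this implies $j<k$. By Theorems~\ref{thm:butterfly}(b) and~\ref{thm:lift}(b), the last display yields $\varphi\circ\alpha^*=\beta^*\circ h_\gamma$ on $(R^{[j]})^*$.
\end{proof}

\section{Consistently, all non-trivial autohomeomorphisms are mild}\label{sec:main}

It remains to pass from the local description to the whole group.

\begin{thm}\label{thm:main}
Let $r\geq1$. If ZFC is consistent, then so is ZFC together with the following statements.
\begin{enumerate}[(a)]
\item There are non-trivial autohomeomorphisms of $\ws$, and every autohomeomorphism has only finitely many singular points.
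\item The group $\Aut$ is generated by $\Triv$ and $r$ involutions, but not by $\Triv$ and fewer than $r$ further elements.
\item The abelianisation of $\Aut$ is $\Z\times(\Z/2)^r$. In particular, $\Aut$ is not simple.
\end{enumerate}
\end{thm}

\begin{proof}
Put $k=r+1$, let $V$ be given by Theorem~\ref{thm:U}, and work in $V[G]$. Statement (a) follows from Theorems~\ref{thm:butterfly} and~\ref{thm:sing}.

\emph{Generators.} Let $0<j<k$ and $\gamma\in\Gamma_j$, and let $\alpha\colon\Omega_j\to\w$ be an injection with coinfinite range. Let $h^\alpha_\gamma$ be the autohomeomorphism that equals $\alpha^*h_\gamma(\alpha^*)^{-1}$ on the range of $\alpha^*$ and is the identity elsewhere. We call it an \emph{elementary map of type} $j$. For fixed $\gamma$, all these maps are conjugate under $\Triv$.

For every $q$ isomorphic to $p_j$, fix such an injection $\alpha_q$ with $\alpha_q^*(p_j)=q$. By fact (2), any two choices agree on a member of $p_j$. By Theorem~\ref{thm:sing}, for every $\varphi\in\Aut$ the point $\varphi(q)$ is again isomorphic to $p_j$, and there is $\gamma(\varphi,q)\in\Gamma_j$ with
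\[
\varphi\circ\alpha_q^*=\alpha_{\varphi(q)}^*\circ h_{\gamma(\varphi,q)}\quad\text{near }p_j.
\]
Here we use that the $p_j$ are pairwise non-isomorphic. By Theorem~\ref{thm:butterfly}(c), the permutation $\gamma(\varphi,q)$ is unique, and it differs from $1$ exactly when $q$ is singular. Uniqueness gives
\[
\gamma(\varphi\psi,q)=\gamma(\varphi,\psi(q))\,\gamma(\psi,q).
\]
If $q$ is singular for $\varphi$, then $\varphi\circ(h^{\alpha_q}_{\gamma(\varphi,q)})^{-1}$ has one singular point fewer. By induction and fact (1), $\Aut$ is generated by $\Triv$ and the elementary maps.

\emph{Homomorphisms.} For $1\leq j\leq r$, put
\[
\sgn_j(\varphi)=\prod_{q\cong p_j}\sgn\gamma(\varphi,q).
\]
Almost all factors equal $1$. By the formula for $\gamma(\varphi\psi,q)$, this is a homomorphism, and its kernel contains $\Triv$.

Let $\ind(\varphi)$ be the index of $e_\varphi$. By Theorem~\ref{thm:lift}(a), this is a homomorphism from $\Aut$ to $\Z$, defined in $V[H]$. It is the usual index on $\Triv$, and it vanishes on elementary maps because they have finite order. So it can be computed from any expression of $\varphi$ in the generators, and therefore belongs to $V[G]$.

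The shift has index $1$. An elementary map of type $j$ given by a transposition has index $0$ and has $\sgn_i=-1$ exactly for $i=j$. Hence
\[
(\ind,\sgn_1,\dots,\sgn_r)\colon\Aut\to\Z\times\{\pm1\}^r
\]
is onto. The elementary maps of type $j$ given by transpositions are all conjugate in $\Aut$. So by fact (3), the abelianisation is generated by the class of the shift and one such involution for each $j$. The displayed map therefore induces an isomorphism, which proves (c). Since $\{\pm1\}^r$ cannot be generated by fewer than $r$ elements, we also obtain the lower bound in (b).

\emph{The upper bound.} Fix $j$, and list all transpositions in $\Gamma_j$ as $\tau_1,\dots,\tau_m$, repeating one if necessary so that $m$ is odd. Using $m+2$ injections of $\Omega_j$ into $\w$ with disjoint ranges, we embed $\Gamma_j^{m+2}$ into $\Aut$ by elementary maps. Every permutation of the coordinates is realised by conjugation with a trivial map. Put
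\[
g_j=(\tau_1,\dots,\tau_m,1,1),
\]
and let $\Lambda$ be the intersection of $\Gamma_j^{m+2}$ with the group generated by $\Triv$ and $g_j$.

Interchange the $l$th and the last coordinate of $g_j$, and multiply the result by $g_j$. This shows that for every transposition $\tau$, the group $\Lambda$ contains the elements with $\tau$ in two coordinates and $1$ elsewhere. The commutator of $(\tau,\tau,1,\dots)$ and $(\tau',1,\tau',1,\dots)$ is $([\tau,\tau'],1,\dots)$, and every $3$-cycle is a commutator of two transpositions. So $\Lambda$ contains all tuples of even permutations. Modulo these, it contains all vectors of even weight in $(\Z/2)^{m+2}$, and also the vector given by $g_j$, whose weight is odd. Thus $\Lambda=\Gamma_j^{m+2}$.

It follows that $\Triv$ and the involution $g_j$ generate all elementary maps of type $j$. Hence $\Triv$ and $g_1,\dots,g_r$ generate $\Aut$.
\end{proof}

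In these models every autohomeomorphism sends each ultrafilter to an isomorphic one, so $\Aut$ and $\Triv$ have the same orbits. By \cite[Thm.~3.1]{Pitz}, two spaces $\ws\setminus\{x\}$ and $\ws\setminus\{y\}$ are then homeomorphic exactly when $x$ and $y$ are isomorphic.

\section{Questions}\label{sec:quest}

Our extension of van Douwen's index depends on the ideals $I(\varphi)$ being large. It therefore leaves the second half of \cite[Question~2]{HvM} open.

\begin{quest}
If $\ws$ has a totally non-trivial autohomeomorphism, must $\Aut$ be simple?
\end{quest}

The abelianisation of $\Aut$ can be the trivial group, and it can be $\Z\times(\Z/2)^r$ for every $r\geq0$. The torsion in our examples comes from the signs of permutations of wings.

\begin{quest}
Which other groups can occur as the abelianisation of $\Aut$? Can it be finite and non-trivial?
\end{quest}

Finally, all singular points in our models are $P$-points, whereas the gluing in \cite{Pitz} allows one of the identified points to be arbitrary.

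\begin{quest}
Is it consistent that every autohomeomorphism of $\ws$ has finitely many singular points, and that some singular point is not a $P$-point?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BD} W.~Brian and A.~Dow, \emph{A parametrized $\diamondsuit$ for the Laver property and nontrivial automorphisms of $\pow(\w)/\mathrm{Fin}$}, arXiv:2601.19999.

\bibitem{CN} W.~W.~Comfort and S.~Negrepontis, \emph{The Theory of Ultrafilters}, Springer, 1974.

\bibitem{vD} E.~K.~van Douwen, \emph{The automorphism group of $\pow(\w)/\mathrm{fin}$ need not be simple}, Topology Appl. 34 (1990), 97--103.

\bibitem{DS} A.~Dow and S.~Shelah, \emph{More on tie-points and homeomorphism in $\mathbb N^*$}, Fund. Math. 203 (2009), 191--210; numbering as in arXiv:0711.3038.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, \emph{A combinatorial theorem}, J. London Math. Soc. 25 (1950), 249--255.

\bibitem{FG} N.~J.~Fine and L.~Gillman, \emph{Extension of continuous functions in $\beta N$}, Bull. Amer. Math. Soc. 66 (1960), 376--381.

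\bibitem{Fuchino} S.~Fuchino, \emph{On the simplicity of the automorphism group of $\pow(\w)/\mathrm{fin}$}, Arch. Math. Logic 31 (1992), 319--330.

\bibitem{HvM90} K.~P.~Hart and J.~van Mill, \emph{Open problems on $\beta\w$}, in: Open Problems in Topology, North-Holland, 1990, 97--125.

\bibitem{HvM} K.~P.~Hart and J.~van Mill, \emph{Problems on $\beta\mathbb N$}, arXiv:2205.11204, version of October 2024.

\bibitem{Laflamme} C.~Laflamme, \emph{Forcing with filters and complete combinatorics}, Ann. Pure Appl. Logic 42 (1989), 125--163.

\bibitem{Pitz} M.~F.~Pitz, \emph{The space $\ws$ and the reconstruction of normality}, arXiv:1501.04913.

\bibitem{PS} M.~F.~Pitz and R.~Suabedissen, \emph{The Stone-\v{C}ech compactifications of $\ws\setminus\{x\}$ and $S_\kappa\setminus\{x\}$}, arXiv:1310.0678.

\bibitem{Rudin} W.~Rudin, \emph{Homogeneity problems in the theory of \v{C}ech compactifications}, Duke Math. J. 23 (1956), 409--419.

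\bibitem{Shelah} S.~Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{SS88} S.~Shelah and J.~Stepr\=ans, \emph{PFA implies all automorphisms are trivial}, Proc. Amer. Math. Soc. 104 (1988), 1220--1225.

\bibitem{SS94} S.~Shelah and J.~Stepr\=ans, \emph{Somewhere trivial autohomeomorphisms}, J. London Math. Soc. (2) 49 (1994), 569--580.

\bibitem{Steprans} J.~Stepr\=ans, \emph{The autohomeomorphism group of the \v{C}ech-Stone compactification of the integers}, Trans. Amer. Math. Soc. 355 (2003), 4223--4240.

\bibitem{Tod} S.~Todor\v{c}evi\'c, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem{V86} B.~Veli\v{c}kovi\'c, \emph{Definable automorphisms of $\pow(\w)/\mathrm{fin}$}, Proc. Amer. Math. Soc. 96 (1986), 130--135.

\bibitem{V93} B.~Veli\v{c}kovi\'c, \emph{OCA and automorphisms of $\pow(\w)/\mathrm{fin}$}, Topology Appl. 49 (1993), 1--13.

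\end{thebibliography}

\end{document}
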